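\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\sphere}{\mathbb S}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\Xr}{X_{\mathrm{reg}}}
\newcommand{\Xs}{X_{\mathrm{sing}}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{A Sharp Weyl's Law for Submetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Weyl's Law, with the optimal remainder $O(\lam^{m-1})$, for the basic spectrum of an arbitrary submetry from a closed Riemannian manifold $M$ onto an $m$-dimensional space. The constant depends only on $M$. This covers singular Riemannian foliations with no condition on the mean curvature, and removes the logarithmic loss for the invariant spectrum of a compact group action. We also find the second term of the asymptotics, and with it the second Laurent coefficient of the Hilbert series of an algebra of basic polynomials.
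\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected smooth Riemannian manifold of dimension $n$. The number of its Laplace eigenvalues below $\lam^2$ is $c_n\vol(M)\lam^n+O(\lam^{n-1})$, see \cite{Ho68}. Here $c_n=\omega_n/(2\pi)^n$, and $\omega_n$ is the volume of the unit $n$-ball. If a compact group $G$ acts isometrically, then by Br\"uning--Heintze \cite{BH79} and Donnelly \cite{Do78} the number of invariant eigenfunctions is asymptotic to $c_m\vol(M/G)\lam^m$, where $m=\dim M/G$. Remainder estimates were first found when all orbits have the same dimension, see \cite{Br83}. In the presence of singular orbits, the best one known to us is $O(\lam^{m-1}(\log\lam)^{\Lambda})$, for some $\Lambda$ depending on the action. It is due to Ramacher \cite{Ra16}, who also treats other isotypic components and other operators.

A \emph{submetry} is a map $\sigma\colon M\to X$ onto a metric space which takes balls onto balls of the same radius. Equivalently, it is a partition of $M$ into closed equidistant sets. The fibers need not be manifolds; if they are all smooth submanifolds, $\sigma$ is a \emph{manifold submetry}. Examples are given by orbits of compact groups, and by the leaf closures of any singular Riemannian foliation \cite{Mo88}. Functions constant on the fibers are called \emph{basic}. Let $0=\lam_0^2<\lam_1^2\le\cdots$ be the min-max values of $\int_M|\nabla u|^2/\int_Mu^2$ on basic Lipschitz functions, and put
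\[N(\lam)=\#\{i\mid\lam_i<\lam\}.\]

Lin, Mendes and Radeschi \cite[Theorem A]{LMR} proved that $N(\lam)\sim c_m\vol(X)\lam^m$ for singular Riemannian foliations with closed leaves and basic mean curvature. (Their variable is $t=\lam^2$.) They expected the same for manifold submetries, where the Slice Theorem used in their proof is not available. The leading term is also known for regular Riemannian foliations \cite{Ri10} and for large classes of RCD spaces \cite{AHT,ZZ}. Our first result needs no hypothesis on the submetry, and has the optimal remainder.

\begin{mainthm}\label{MT:sharp}
For every closed connected Riemannian manifold $M$ there is a constant $C=C(M)$ such that every submetry $\sigma\colon M\to X$ with $m=\dim X\ge1$ satisfies
\[\bigl|N(\lam)-c_m\vol(X)\lam^m\bigr|\le C\lam^{m-1}\qquad\text{for all }\lam\ge1.\]
\end{mainthm}

A foliation and its closure have the same continuous basic functions, so the theorem also applies to foliations with non-closed leaves. The constant stays bounded even when the quotients collapse.

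The next term comes from the boundary of $X$. Let $X^{m-1}$ be the set of points whose tangent cone is a half-space. For $x\in X^{m-1}$ put
\[k(x)=n-m-\dim\sigma^{-1}(x),\]
where $\dim$ is Minkowski dimension. For manifold submetries, $k$ is the drop in the dimension of the fibers. We will see that $k$ is locally constant with values in $\{0,\dots,n-m\}$, and that $X^{m-1}$ has finite $(m-1)$-volume. So we may define
\[\bb=\int_{X^{m-1}}(1-k)\,d\!\vol_{m-1}.\]
Geodesics of $X$, reflected at $X^{m-1}$, define almost everywhere a \emph{billiard flow} (Section \ref{SS:billiard}).

\begin{mainthm}\label{MT:two}
Let $\sigma\colon M\to X$ be a submetry as in Theorem \ref{MT:sharp}.
\begin{enumerate}[(a)]
\item As $\lam\to\infty$,
\[\int_0^\lam\bigl(N(t)-c_m\vol(X)t^m\bigr)\,dt=\frac{c_{m-1}\bb}{4m}\,\lam^m+o(\lam^m).\]
\item If the periodic billiard trajectories have Liouville measure zero, then
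\[N(\lam)=c_m\vol(X)\lam^m+\tfrac14c_{m-1}\bb\,\lam^{m-1}+o(\lam^{m-1}).\]
\end{enumerate}
\end{mainthm}

Part (b) is the analogue of the theorems of Duistermaat--Guillemin \cite{DG} and Ivrii \cite{Iv80}. The values $k=0$ and $k=2$ give the classical Neumann and Dirichlet coefficients. Round spheres show that the exponent in Theorem \ref{MT:sharp} cannot be lowered, and that the hypothesis in (b) cannot be dropped (Example \ref{EX:sharp}). For group actions, part (a) should be compared with the heat trace expansion in \cite{BH84}.

Finally, we give an application to Invariant Theory.

\begin{mainthm}\label{MT:hilbert}
Let $\sigma\colon\sphere^n\to X$ be a manifold submetry with $m=\dim X\ge1$, and let $H(z)$ be the Hilbert series of its algebra of basic polynomials on $\R^{n+1}$. Then $H(z)=\gamma_0(1-z)^{-m-1}+\gamma_1(1-z)^{-m}+\cdots$ at $z=1$, where
\[\gamma_0=\frac{\vol(X)}{\vol(\sphere^m)},\qquad\gamma_1=\frac{n-m}2\,\gamma_0+\frac{\bb}{4\vol(\sphere^{m-1})}.\]
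In particular, $\vol(X)/\vol(\sphere^m)$ and $\bb/\vol(\sphere^{m-1})$ are rational.
\end{mainthm}

For foliations and representations, the formula for $\gamma_0$ is in \cite{LMR}.

Here is an outline of the proofs. In place of a Slice Theorem we use the fact that the Voronoi cells of a fiber are almost convex. Because of this, a ball of almost maximal volume in $X$ has large injectivity radius at its center. We deduce that $X$ has uniformly smooth charts at two scales $r(x)\le R(x)$, where the larger charts may contain boundary points. The charts are built from Jacobi fields as in the work of Lytchak--Wilking \cite{LW}, who proved the corresponding smoothness statements without uniform bounds. The packing theorem of Li--Naber \cite{LN} then gives
\[\int_X\frac{dx}{\sqrt{rR}}\le C(M).\]
Rescaling the interior estimate would only bound the remainder by $\lam^{m-1}\int_{r\ge1/\lam}dx/r$, which loses a logarithm at the boundary. To replace $r$ by $\sqrt{rR}$ we use Seeley's idea \cite{Se78} of following each wave in the time direction in which it leaves the boundary, together with Ivrii's rescaling technique (see \cite{Iv16}). The second term is found by blowing up the boundary layer, in the spirit of \cite{FL}.

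Section \ref{S:prelim} collects background, and Section \ref{S:geom} contains the geometric estimates. Theorems \ref{MT:sharp}, \ref{MT:two} and \ref{MT:hilbert} are proved in Sections \ref{S:weyl}, \ref{S:second} and \ref{S:sphere}.

\section{Preliminaries}\label{S:prelim}

Unless stated otherwise, the positive constants $c,C$ depend only on $M$ and on indices such as the order of a derivative. On $X$, both $\vol$ and $dx$ denote $m$-dimensional Hausdorff measure. We write $L_x=\sigma^{-1}(x)$ and $\mu=\sigma_*\vol_M$.

\subsection{Submetries}\label{SS:subm}
We use the following results of Kapovitch--Lytchak \cite[Theorems 1.1--1.8, 11.1 and Section 3]{KL}.

\subsubsection{The base}
The space $X$ is a compact Alexandrov space, with the lower curvature bound and the upper diameter bound of $M$. Each tangent cone is a product $T_xX=\R^l\times C(\Sigma)$, where $\Sigma$ is empty or has diameter at most $\pi/2$. The value of $l$ defines strata $X^l$. The stratum $\Xr=X^m$ is open, dense and convex, and we call its complement $\Xs$. The sets $\sigma^{-1}(X^l)$ have positive reach. For $l<m$ they are nowhere dense, hence null. Thus $\mu(\Xs)=0$, and also $\vol(\Xs)=0$.

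Let $\mathcal D_x\subset T_xX$ be the set of initial vectors of shortest paths $[0,1]\to X$ from $x$. Let $\iota(x)$ be the largest radius of a ball about $0$ contained in $\mathcal D_x$. Then $\iota$ is positive, and locally bounded below on $\Xr$. The map $\exp_x$ is a homeomorphism between the open balls of radius $\iota(x)$.

\subsubsection{The fibers}
Fibers have positive reach, and those over $\Xr$ are $C^{1,1}$ submanifolds of dimension $n-m$. Every fiber contains a non-empty relatively open $C^{1,1}$ submanifold \cite[Theorem 7.5]{RZ}; we call its points \emph{manifold points}. Suppose $s\le\min\{\iota(x),c\}$. Then $L_x$ has reach at least $s$. So the nearest-point projection $\pi_x$ onto $L_x$ is $C$-Lipschitz on the $s/4$-neighborhood of $L_x$, and at manifold points the second fundamental form is bounded by $C/s$ wherever it exists. See \cite[Section 2.5]{Ly}.

\subsubsection{The differential}
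For $p\in L_x$, the differential $d_p\sigma\colon T_pM\to T_xX$ is a homogeneous submetry. The normal cone of $L_x$ at $p$ is $H_p=\{v\mid |d_p\sigma(v)|=|v|\}$. Shortest paths lift horizontally, so for $v\in H_p$ we have
\begin{equation}\label{E:lift}
d(\exp_pv,L_x)=|v|\iff d_p\sigma(v)\in\mathcal D_x,
\end{equation}
and in that case $\sigma(\exp_pv)=\exp_xd_p\sigma(v)$. If $x\in X^m$, then $d_p\sigma\colon H_p\to\R^m$ is a linear isometry. If $x\in X^{m-1}$, the factor $\R^{m-1}$ lifts to a linear subspace $E_p$. Then $H_p$ is an orthogonal sum $E_p\oplus W_p$ with $W_p$ a non-zero convex cone, and
\[d_p\sigma(e+w)=(e,|w|)\in\R^m_+=\R^{m-1}\times[0,\infty).\]
At manifold points $W_p$ is a linear space.

\subsection{Alexandrov spaces}
We use freely the Bishop--Gromov inequality, the splitting theorem, and the continuity of volume under non-collapsed convergence \cite{BGP}. In particular $X$ is metrically doubling, with constant $C$. By Toponogov's theorem, $\exp_x$ is $(1+Cs^2)$-Lipschitz on $\mathcal D_x\cap B(0,s)$.

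Say that $x$ is \emph{$(l,\eps)$-split at scale $s$} if $B(x,s/\eps)$ is within Gromov--Hausdorff distance $\eps s$ of a ball of the same radius in some product $\R^l\times Z$. If $\eps,s\to0$, then limits of the spaces $(X,d/s,x)$ split off $\R^l$. The following is \cite[Theorem 1.1]{LN}, applied with $\eps^2$ in place of $\eps$. It requires no lower volume bound.

\begin{theorem}[Li--Naber]\label{T:LN}
For each $\eps>0$ there are $\Lambda\geq1$ and $C$, depending on $\eps$ and $M$, with the following property. Suppose the balls $B(x_j,\Lambda s_j)\subset X$ are disjoint, $s_j\le1/C$, and $x_j$ is not $(l+1,\eps)$-split at scale $s_j$. Then $\sum_js_j^l\le C$.
\end{theorem}

\subsection{Basic Laplacian}
A submetry preserves pointwise Lipschitz constants, so $\int_M|\nabla(u\circ\sigma)|^2=\int_X(\lip u)^2d\mu$ for Lipschitz $u$. The closure of this form is a strongly local regular Dirichlet form on $L^2(X,\mu)$, whose intrinsic distance is that of $X$. Its generator $P\ge0$ has eigenvalues $\lam_i^2$ and real orthonormal eigenfunctions $\phi_i$. In the setting of \cite{LMR}, $P$ is the Laplacian of $M$ restricted to basic functions.

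\begin{lemma}\label{L:crude}
For $\lam\ge1$ and $x\in X$, we have $\sum_{\lam_i<\lam}\phi_i(x)^2\le C/\mu(B(x,1/\lam))$. Moreover, $\mu$ is doubling with constant $C$.
\end{lemma}
\begin{proof}
The function $\frac12d(\cdot,L_x)^2$ is $C$-concave on $M$. If $\gamma\colon[0,1]\to M$ is a shortest path from $L_x$ to $\gamma(1)$, then $s\mapsto\gamma(e^s)$ is a gradient curve of this function. Hence, for $t\in[\frac12,1]$, the map $\gamma(t)\mapsto\gamma(1)$ is well defined and $C$-Lipschitz. A shortest path from $x$ to $z$ lifts to such a $\gamma$ ending at any given point of $L_z$. So for Borel sets $Z\subset X$,
\begin{equation}\label{E:contract}
\mu\{z\mid\text{some shortest path from $x$ to $z$ is in $Z$ at time }t\}\le C\mu(Z).
\end{equation}
Taking $t=\frac12$ shows that $\mu$ is doubling.

Next we use the segment argument of \cite{CC}. Choose shortest paths $\gamma_{xz}$ measurably, let $B$ be a ball of radius $s$, and integrate the inequality
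\[|u(x)-u(z)|^2\le4s^2\int_0^1(\lip u)^2(\gamma_{xz}(t))\,dt\]
over $B\times B$. Apply \eqref{E:contract} in $z$ when $t\ge\frac12$, and in $x$ when $t\le\frac12$. This gives the Poincar\'e inequality $\int_B|u-u_B|^2d\mu\le Cs^2\int_{2B}(\lip u)^2d\mu$, where $u_B$ is the mean of $u$ on $B$. By \cite{St}, doubling and this inequality imply the heat kernel bound $\sum_ie^{-t\lam_i^2}\phi_i(x)^2\le C/\mu(B(x,\sqrt t))$. Take $t=\lam^{-2}$.
\end{proof}

\section{Geometric Estimates}\label{S:geom}

\subsection{Volume and injectivity radius}

\begin{lemma}\label{L:gap}
There is $c_0>0$ with the following property. Let $x\in X^m\cup X^{m-1}$ and $s\le c_0$. If $B(x,s)$ has at least $9/10$ of the volume of $B(0,s)\subset T_xX$, then $\iota(x)\ge c_0s$.
\end{lemma}
\begin{proof}
Let $p$ be a manifold point of $L_x$. Put $F=H_p$ if $x\in X^m$, and otherwise $F=E_p\oplus\R w$ for a unit vector $w\in W_p$. Thus $F\cong\R^m$, and $d_p\sigma|_F$ is the identity or the folding onto $\R^m_+$. Let
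\[\mathcal D=\{v\in F\mid d(\exp_pv,L_x)=|v|\}.\]
By \eqref{E:lift} and the Lipschitz bound for $\exp_x$, the set $\mathcal D$ fills at least $4/5$ of the $s$-ball of $F$. So there is $c>0$ such that, for each unit vector $e\in F$, some $v\in\mathcal D$ has $|v|\le s$ and $\langle v,e\rangle\ge cs$.

For small $u,v\in T_pM$ we have
\begin{equation}\label{E:cosine}
\bigl|d(\exp_pu,\exp_pv)^2-|u-v|^2\bigr|\le C|u|^2|v|^2,
\end{equation}
since the difference is smooth and vanishes to second order at $u=0$ and at $v=0$. Suppose $\exp_pu\in L_x$ and $|u|\le2s$. For $v\in\mathcal D$ with $|v|\le s$ we have $d(\exp_pu,\exp_pv)\ge|v|$, so \eqref{E:cosine} gives $\langle u,v\rangle\le|u|^2$. Hence the projection of $u$ to $F$ has length at most $|u|^2/(cs)$.

Now let $v$ be any vector in $F$ with $|v|\le cs/4$. By \eqref{E:cosine} again,
\[d(\exp_pu,\exp_pv)^2\ge|v|^2+|u|^2\bigl(\tfrac12-C|v|^2\bigr)\ge|v|^2.\]
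Points of $L_x$ outside $B(p,2s)$ are also at distance at least $|v|$ from $\exp_pv$. So $v\in\mathcal D$, and \eqref{E:lift} gives $\iota(x)\ge cs/4$.
\end{proof}

Call $B(x,s)$ \emph{$\delta$-flat} if $s\le\delta$ and it is within pointed Gromov--Hausdorff distance $\delta s$ of a ball of radius $s$ in $\R^m_+$, with arbitrary center.

\begin{proposition}\label{P:flat}
There are $\delta,c>0$ such that, if $B(x,s)$ is $\delta$-flat and $z\in B(x,s/2)$, then $\vol B(z,t)\ge ct^m$ for $t\le s$, and one of the following holds:
\begin{enumerate}[(i)]
\item $z\in X^{m-1}$ and $\iota(z)\ge cs$;
\item $z\in\Xr$ and $\iota(z)\ge c\min\{s,d(z,\Xs)\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The volume bound follows from volume continuity and Bishop--Gromov. For the rest we argue by contradiction. Take submetries $M\to X_i$ with $\dim X_i=m$, and $\delta_i$-flat balls $B(x_i,s_i)$ with $\delta_i\to0$. We first observe:
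\begin{itemize}
\item[$(*)$] If $z_i\in B(x_i,3s_i/4)$ and $t_i/s_i\to0$, then every pointed limit of $(X_i,d/t_i,z_i)$ is $\R^m$ or $\R^m_+$.
\end{itemize}
Indeed, $z_i$ has an $(m-1)$-strainer of length $s_i/10$ whose error tends to zero. By monotonicity of comparison angles the limit splits off $\R^{m-1}$. It has Euclidean volume growth in dimension $m$, so the other factor is a line or a ray.

Now suppose the conclusion fails at $z_i\in B(x_i,s_i/2)$, with constants $c_i\to0$. By a diagonal argument, $(*)$ applies to limits of the tangent cones $T_{z_i}X_i=\R^l\times C(\Sigma_i)$. A limit of the cones $C(\Sigma_i)$ contains no line, because $\operatorname{diam}\Sigma_i\le\pi/2$. So $l\ge m-1$ for large $i$.

Suppose $z_i\in X_i^{m-1}$ and $\iota(z_i)/s_i\to0$. Apply $(*)$ with $t_i=2\iota(z_i)/c_0$. The unit ball about the limit point has volume at most $\omega_m/2$, so this point lies on the boundary of $\R^m_+$, and the volume equals $\omega_m/2$. Lemma \ref{L:gap} then gives $\iota(z_i)\ge2\iota(z_i)$ for large $i$, which is absurd.

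Suppose instead that $z_i$ is regular. Let $\ell_i$ be the minimum of $s_i/4$ and half the distance from $z_i$ to the singular set. Then $\Lambda_i=\ell_i/(4\iota(z_i))\to\infty$. We pick a better point, as in \cite{An}. Starting at $z=z_i$, whenever $B(z,\Lambda_i\iota(z))$ contains a point where $\iota<\iota(z)/2$, move there. The total displacement is at most $\ell_i/2$, and $\iota$ is bounded below on $\overline B(z_i,\ell_i)$. So the process stops at a point $z_i'$, with $\iota\ge t_i/2$ on $B(z_i',\Lambda_it_i)$, where $t_i=\iota(z_i')$. In a limit of $(X_i,d/t_i,z_i')$, every short segment extends to a segment of length $1/2$. By $(*)$ the limit is therefore $\R^m$. Lemma \ref{L:gap}, with $s=2t_i/c_0$, gives $\iota(z_i')\ge2t_i$ for large $i$. This is again a contradiction.
\end{proof}

Fix this $\delta<1$, and define two $1$-Lipschitz functions on $X$:
\begin{align*}
R(x)&=\sup\bigl(\{0\}\cup\{s/4-d(x,x')\mid B(x',s)\text{ is $\delta$-flat}\}\bigr),\\
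r(x)&=\min\{R(x),d(x,\Xs)\}.
\end{align*}
Then $\{R>0\}=X^m\cup X^{m-1}$ and $\{r>0\}=\Xr$. Proposition \ref{P:flat} gives
\begin{equation}\label{E:scales}
\iota\ge cr\text{ on }\Xr,\qquad\iota\ge cR\text{ on }X^{m-1},\qquad\vol B(x,R(x))\ge cR(x)^m.
\end{equation}

\subsection{Uniform charts}

\begin{proposition}\label{P:charts}
\begin{enumerate}[(a)]
\item $\Xr$ is a smooth Riemannian manifold, and $\mu=h\,dx$ with $h$ smooth and positive on $\Xr$. For $x\in\Xr$, in normal coordinates on $B(x,cr(x))$,
\[|\partial^\alpha g_{ij}|+|\partial^\alpha\log h|\le C_\alpha r(x)^{-|\alpha|}\qquad(|\alpha|\ge1).\]
\item For $x\in X^{m-1}$, normal coordinates $v=(v',y)$ identify $B(x,cR(x))$ with a half-ball in $\R^m_+$, and $\Xs$ with $\{y=0\}$. The metric extends to a smooth metric on the whole ball, invariant under $y\mapsto-y$, with $g_{ij}(0)=\delta_{ij}$ and $|\partial^\alpha g_{ij}|\le C_\alpha R(x)^{-|\alpha|}$.
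\item Near $x\in X^{m-1}$ we have $h=y^{k(x)}a$, where $a$ is smooth and positive up to $y=0$, and $k(x)\in\{0,\dots,n-m\}$.
\end{enumerate}
\end{proposition}

No uniformity is claimed in (c).

\begin{proof}
Let $x\in X^l$ with $l\in\{m,m-1\}$, and $L=L_x$. By \eqref{E:scales} we may rescale so that $B(x,1)\subset X^l\cup X^m$ and $\iota\ge1$ on $X^l\cap B(x,1)$. The new unit of length is a fixed multiple of $r(x)$, respectively $R(x)$, and the rescaled $M$ has uniformly bounded geometry. If $l=m-1$, then $\exp_x$ takes the flat face of the half-ball exactly onto $X^{m-1}\cap B(x,1)$, by invariance of domain.

\emph{Step 1: normal fields.} For $p\in L$ let $e_1(p),\dots,e_l(p)\in H_p$ be the lifts of the standard basis of $\R^l\subset T_xX$. Let $x_i\in X^l$ be the point at distance $1/10$ from $x$ in the $i$-th coordinate direction. Then $\exp_p(e_i(p)/10)=\pi_{x_i}(p)$. Hence $e_i\colon L\to TM$ is $C$-Lipschitz.

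\emph{Step 2: the metric.} Let $U\subset L$ be a small open set of manifold points, of codimension $d$ in $M$. Complete the $e_i$ to a Lipschitz orthonormal normal frame $e_1,\dots,e_d$ on $U$, and let $p$ be a point where the frame is differentiable. After rotating $e_{l+1},\dots,e_d$, we may assume $\langle\nabla e_a,e_b\rangle=0$ at $p$ for $a,b>l$. Step 1 and the bound on the second fundamental form then give $|\nabla e_a(p)|\le C$ for all $a$. Put
\[\Psi(q,z)=\exp_q\Bigl(\sum_az^ae_a(q)\Bigr),\qquad q\in U,\ z\in\R^d,\ |z|<c.\]
This map is continuous and injective, hence a homeomorphism onto an open set. Moreover $\sigma\Psi(q,z)=\exp_x\kappa(z)$, where $\kappa(z)=z$ if $l=m$, and otherwise
\[\kappa(z)=\bigl(z^1,\dots,z^{m-1},|(z^m,\dots,z^d)|\bigr).\]

The map $\Psi$ is differentiable at every $(p,z)$. Its differential $F_p(z)$ sends $(u,\zeta)$ to the value at time $1$ of the Jacobi field with initial value $u$ and initial derivative $\sum\zeta^ae_a+\sum z^a\nabla_ue_a$. So $F_p(z)$ is smooth in $z$, with all derivatives bounded uniformly. Since $F_p(0)$ is an isometry, $F_p(z)$ is uniformly invertible for $|z|<c$.

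For $v\in\R^m$ and $\xi\in\R^m$, define
\[g_v(\xi,\xi)=\min\bigl\{|F_p(v,0)(u,\zeta)|^2\bigm|(\zeta^1,\dots,\zeta^m)=\xi\bigr\}.\]
This is a smooth metric near $0$, with bounded derivatives, and $g_0$ is Euclidean. Distances in $X$ are distances from a point of $M$ to a fiber, and near $\Psi(p,(v,0))$ the fibers are the sets $\Psi(U\times\kappa^{-1}(\mathrm{point}))$. Therefore, assuming $v^m\ne0$ if $l=m-1$,
\[d\bigl(\exp_x\kappa(v,0),\exp_x\kappa(v+\xi,0)\bigr)=g_v(\xi,\xi)^{1/2}+o(|\xi|)\qquad(\xi\to0).\]
So $g$ is the metric of $X$ in normal coordinates. If $l=m-1$, the formula holds for both signs of $v^m$, so $g$ is invariant under the reflection. Transition maps between such charts are isometries of smooth metrics, hence smooth. This proves (b) and the statements about $g$ in (a).

\emph{Step 3: the measure, $l=m$.} Here $\Psi$ is defined on all of $L$, and Step 2 applies at almost every $p\in L$. By the area formula, $\mu$ has density $\int_L|\det F_p(v)|\,dp$ with respect to $dv$. For $|v|<c$ the integrand lies in $[\frac12,2]$ and has bounded derivatives in $v$. This completes the proof of (a).

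\emph{Step 4: the measure, $l=m-1$.} Fix a small $t>0$, and let $L'$ be the fiber over the regular point $\exp_x(0,t)$. For $q\in L'$ put $p(q)=\pi_x(q)$ and $w(q)=t^{-1}\exp_{p(q)}^{-1}q$. Then $q\mapsto w(q)$ is a bi-Lipschitz parametrization of the unit vectors in all the cones $W_p$, $p\in L$. Hence
\[\Xi(q,v',y)=\exp_{p(q)}\Bigl(\sum_{i<m}v^ie_i(p(q))+y\,w(q)\Bigr)\]
is a locally bi-Lipschitz parametrization of the preimage of the open half-ball. At almost every $q$ the maps $p$, $e_i\circ p$ and $w$ are differentiable. For such $q$, the Jacobian determinant of $\Xi$ is smooth in $(v',y)$ up to $y=0$, with bounds independent of $q$, and it does not vanish for $y>0$. Integrating over $L'$, we see that the density $J(v',y)$ of $\mu$ with respect to $dv$ is smooth up to $y=0$.

For small $\xi\in\R^{m-1}$, the map $\exp_pv\mapsto\exp_p(v+\sum\xi^ie_i(p))$, where $p\in L$ and $v\in H_p$, is $C$-bi-Lipschitz near $L$. It covers translation by $\xi$ in the half-ball. So $J(v',y)$ is comparable to $J(0,y)$. Also $\mu(B(x,s))\ge cs^n$, so $J(0,y)$ vanishes at $y=0$ to some finite order $k\le n-m$. By Taylor's formula, $J/y^k$ is smooth and positive. Finally, the $s$-neighborhood of $L$ has volume $\mu(B(x,s))\asymp s^{m+k}$, which shows $k=k(x)$.
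\end{proof}

\subsection{The size of the scales}

\begin{theorem}\label{T:geom}
\begin{enumerate}[(a)]
\item For $0<s\le2$, the set $\{r\le s\}$ is covered by $Cs^{1-m}$ balls of radius $s$.
\item There is a function $\Omega\le C$, with $\Omega(\eta)\to0$ as $\eta\to0$, such that
\[\vol\{r\le s,\ R\le\eta\}\le\Omega(\eta)s,\qquad\int_{\{R\le\eta\}}\frac{dx}{\sqrt{rR}}\le\Omega(\eta)\]
for all $s,\eta>0$. Moreover, $\vol_{m-1}(X^{m-1})\le C$.
\end{enumerate}
\end{theorem}
\begin{proof}
There is $\eps>0$ such that
\begin{equation}\label{E:split}
x\text{ is $(m,\eps)$-split at scale }s\le\eps\quad\Longrightarrow\quad r(x)>s.
\end{equation}
Indeed, as $\eps\to0$ the spaces $(X,d/s,x)$ converge to $\R^m$. So $B(x,16s)$ becomes $\delta$-flat, and $R(x)\ge4s$. A singular point within distance $s$ of $x$ would lie in $X^{m-1}$. Its $s$-ball would have volume at most $(\frac12+o(1))\omega_ms^m$, contradicting volume continuity. Let $\Lambda$ be given by Theorem \ref{T:LN} for this $\eps$. Applying that theorem to a maximal disjoint family of balls of radius $\Lambda s$ centered in $\{r\le s\}$, and using doubling, we obtain (a).

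Choose points $x_j$, with $R_j=R(x_j)>0$, such that the balls $B(x_j,R_j/40)$ are disjoint and the balls $B_j=B(x_j,R_j/8)$ cover $\{R>0\}$. We claim that
\begin{equation}\label{E:whitney}
\sum_jR_j^{m-1}\le C.
\end{equation}

First, there are $\eps',c>0$ such that
\begin{equation}\label{E:slow}
x\text{ is $(m-1,\eps')$-split at scale }R(x)\in(0,\eps']\ \Longrightarrow\ R\ge cR(x)\text{ on }B(x,2\Lambda R(x)).
\end{equation}
Otherwise, take a sequence of counterexamples with $\eps',c\to0$ and rescale by $R(x)$. By \eqref{E:scales} the limit is $m$-dimensional, so it is $\R^{m-1}\times Z$ with $Z$ a line, ray, circle or interval. All small balls in this limit are isometric to balls in $\R^m_+$. This gives a lower bound for $R/R(x)$ along the sequence, a contradiction.

By doubling, only boundedly many $R_j$ exceed any fixed constant, and we discard these. Consider the indices for which $x_j$ is not $(m-1,\eps')$-split at scale $R_j$; there are none if $m=1$. Those with $s\le R_j\le2s$ can be divided, by doubling, into boundedly many families to which Theorem \ref{T:LN} applies with $\eps'$ and $l=m-2$. They contribute at most $Cs$ to \eqref{E:whitney}, and we sum over dyadic $s$.

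For the remaining indices, go through the balls $B(x_j,\Lambda R_j)$ in order of decreasing radius, and select each one that is disjoint from those already selected. Since $r\le R$, \eqref{E:split} shows that $x_j$ is not $(m,\eps)$-split at scale $R_j$. So the selected indices contribute at most $C$, by Theorem \ref{T:LN}. For any other index $i$ there is a selected $j$ with $R_i\le R_j$ and $x_i\in B(x_j,2\Lambda R_j)$. By \eqref{E:slow} we have $R_i\ge cR_j$, so by doubling each $j$ accounts for boundedly many $i$. This proves \eqref{E:whitney}.

On $B(x_j,R_j/4)$ the function $R$ is comparable to $R_j$. So the singular points of this ball are covered by boundedly many of the charts in Proposition \ref{P:charts}(b), each shrunk by half. It follows that $\vol_{m-1}(X^{m-1}\cap B_j)\le CR_j^{m-1}$, and that
\[\vol(\{r\le s\}\cap B_j)\le CsR_j^{m-1}\qquad\text{for all }s>0.\]
Summing over dyadic $s\le2R_j$ gives $\int_{B_j}(rR)^{-1/2}dx\le CR_j^{m-1}$. Thus (b) holds with $\Omega(\eta)=C\sum_{R_j\le2\eta}R_j^{m-1}$.
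\end{proof}

\section{Weyl's Law}\label{S:weyl}

On $\Xr$ we have $P=-h^{-1}\operatorname{div}(h\nabla\,\cdot\,)$. Put $e(x,\lam)=h(x)\sum_{\lam_i<\lam}\phi_i(x)^2$. For a bounded function $f$, define
\[N_f(\lam)=\int_Xf(x)e(x,\lam)\,dx,\qquad D_\lam(f)=\lam^{1-m}\Bigl(N_f(\lam)-c_m\lam^m\int_Xf\,dx\Bigr).\]
Theorem \ref{MT:sharp} says that $|D_\lam(1)|\le C$. We extend $N_f$ to an odd function of $\lam$, and write
\[Q=\frac{\lam^2-P}{2\lam},\qquad U(t)=e^{-itP/2\lam}.\]
For Schwartz functions $\beta$ we then have $\beta(Q)=\frac1{2\pi}\int\hat\beta(t)e^{it\lam/2}U(t)\,dt$.

\subsection{A local estimate}
Fix $0<t_0<1$ so that $B(z,10t_0r(z))$ lies in the chart of Proposition \ref{P:charts}(a), and put $\theta=t_0/20$. Call $f$ a \emph{bump at $z\in\Xr$} if $f\ge0$, $\supp f\subset B(z,\theta r(z))$, and $|\nabla^jf|\le C_jr(z)^{-j}$ for all $j\geq0$.

\begin{proposition}\label{P:local}
Let $f$ be a bump at $z$, and put $r=r(z)$, $R=R(z)$. If $\lam r\ge1$, then
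\[|D_\lam(f)|\le Cr^{m-1}\bigl((r/R)^{1/2}+(\lam r)^{-1/3}\bigr).\]
\end{proposition}

\begin{proof}
Rescale so that $r=1$. The operator $P$ is conjugate, by $h^{1/2}$, to the Laplacian of $\Xr$ plus a real potential. By Proposition \ref{P:charts}(a), the potential has bounded derivatives wherever the function $r$ is bounded below.

\emph{Step 1: short times.} Fix an even function $\rho$ with $\hat\rho\in C_c^\infty(-2t_0,2t_0)$ and $\hat\rho=1$ on $[-t_0,t_0]$. By finite propagation speed, for $|t|\le2t_0$ the kernel of $\cos(t\sqrt P)$ near $z$ is given by the Hadamard parametrix \cite[Sections 17.4--17.5]{Ho85}. On the diagonal, its terms are homogeneous in $t$ of degrees $-m,2-m,\dots$, and the first is the Euclidean one. This gives the standard estimates
\begin{align}
(N_f*\rho)(\lam)&=c_m\lam^m\textstyle\int f\,dx+O(\lam^{m-2})&&(\lam\ge1),\label{E:smooth}\\
N_f(\lam+1)-N_f(\lam)&\le C(1+|\lam|)^{m-1}&&(\lam\in\R),\label{E:cluster}
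\end{align}
with uniform constants. Hence $|D_\lam(f)|\le C$.

Put $K=\min\{c_*R^{1/2},\lam^{1/3}\}$, with a small constant $c_*$ to be chosen in Step 3. We must show $|D_\lam(f)|\le C/K$, and by the above we may assume $K\ge2$.

\emph{Step 2: a Tauberian reduction.} Call $\beta$ \emph{admissible} if $\hat\beta$ is supported in $\{t_0\le|t|\le2t_0K\}$ and $|\hat\beta^{(j)}|\le C_j$ for all $j$. We claim that $|D_\lam(f)|\le C/K$ provided that
\begin{equation}\label{E:trace}
|\tr(f\beta(Q))|\le C\lam^{m-1}/K
\end{equation}
holds for all admissible $\beta$, and with $\lam$ replaced by any number in $[\lam/2,2\lam]$.

An admissible $\beta$ satisfies $|\beta(s)|+|\beta'(s)|\le C_NK^2(1+|s|)^{-N}$. If $s=\lam-\lam_i$, the corresponding eigenvalue of $Q$ is $s-s^2/2\lam$. It has the same sign as $s$, and modulus at least $|s|/2$. So by \eqref{E:cluster},
\[(\beta*dN_f)(\lam)=\tr(f\beta(Q))+O(K^2\lam^{m-2}).\]
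Since $K^3\le\lam$, \eqref{E:trace} gives $|\beta*dN_f|\le C\lam^{m-1}/K$ on $[\lam/2,2\lam]$.

Fix a Schwartz function $\gamma\ge0$, positive on $[-1,1]$, with $\supp\hat\gamma\subset(-2t_0,2t_0)$. Write $\gamma_K(s)=K\gamma(Ks)$, and similarly $\rho_K$. The function $\gamma_K-\gamma_K*\rho$ is admissible, and $|\gamma_K*\rho*dN_f|\le C\lam^{m-1}$ on $[\lam/2,2\lam]$ by \eqref{E:cluster}. So $\gamma_K*dN_f\le C\lam^{m-1}$ there. By positivity, $N_f$ increases by at most $C\lam^{m-1}/K$ on subintervals of length $1/K$. Using \eqref{E:cluster} for the tails, we get
\[|N_f(\lam)-(N_f*\rho_K)(\lam)|\le C\lam^{m-1}/K.\]
Finally, $N_f*\rho_K-N_f*\rho=\beta*dN_f$, where $\hat\beta(t)=(\hat\rho(t/K)-\hat\rho(t))/(it)$. This $\beta$ is admissible, so \eqref{E:smooth} proves the claim.

\emph{Step 3: long times.} We show that the trace in \eqref{E:trace} is $O(\lam^{-N})$ for every $N$. Since $R\ge c_*^{-2}$ is large, $z$ is at distance $1$ from a nearest singular point, which lies in $X^{m-1}$. In the chart of Proposition \ref{P:charts}(b) at that point, $z$ has coordinates $(0,1)$, the radius is at least $cR$, and the metric near $z$ is close to Euclidean. Multiplying by the square root of the density, we identify $L^2(\mu)$ with $L^2(dv)$ on the chart. Then $P=-\partial_ig^{ij}\partial_j+V$, where $V$ has bounded derivatives on $\{y\ge\frac12\}$.

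Let $\chi$ be a cutoff supported in $\{|v-z|\le3\theta\}$ and equal to $1$ on $\supp f$. With $e_\xi(v)=e^{iv\cdot\xi}$, Parseval's formula gives
\begin{equation}\label{E:plane}
\tr(f\beta(Q))=(2\pi)^{-m}\int_{\R^m}\langle\beta(Q)fe_\xi,\chi e_\xi\rangle\,d\xi.
\end{equation}

Suppose $|\xi|\notin[\lam/2,2\lam]$. Then $|g^{ij}\xi_i\xi_j-\lam^2|\ge c(|\xi|+\lam)^2$ on $\supp f$. The elliptic parametrix gives
\[fe_\xi=(P-\lam^2)^N(be_\xi)+O((|\xi|+\lam)^{-N}),\qquad b=O((|\xi|+\lam)^{-2N}),\]
with $b$ and the error supported in $\supp f$. Since $\|\beta(Q)(P-\lam^2)^N\|\le CK\lam^N$, these $\xi$ contribute negligibly to \eqref{E:plane}.

Now let $\xi=\lam\omega$ with $\frac12\le|\omega|\le2$. It suffices to show
\begin{equation}\label{E:noreturn}
\langle U(t)fe_\xi,\chi e_\xi\rangle=O(\lam^{-N})\qquad\text{for }t_0\le|t|\le2t_0K.
\end{equation}
The left side is the conjugate of $\langle U(-t)\chi e_\xi,fe_\xi\rangle$, and the argument below treats $f$ and $\chi$ alike. So we may assume $t\omega_m\ge0$; that is, the wave does not move towards the boundary.

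Solve $\partial_tS+\frac12g^{ij}\partial_iS\,\partial_jS=0$ with $S(0,v)=\omega\cdot v$. After dilation by $R$, the data of this problem are uniformly smooth. So $S$ exists for $|t|,|v|\le cR$ and satisfies $|\partial^\alpha S|\le C_\alpha R^{1-|\alpha|}$, and the flow of $\nabla S$ has bounded derivatives. The rays starting in $\supp\chi$ satisfy
\[|v(t)-v(0)-t\omega|\le C(1+t^2)/R\le Cc_*^2\le\theta\qquad(|t|\le2t_0K)\]
if $c_*$ is small. Hence they stay in $\{y\ge\frac12\}$ while $t\omega_m\ge0$, and they are outside $\supp\chi$ when $|t|\ge t_0=20\theta$. Solve the transport equations
\[\Bigl(\partial_t+g^{ij}\partial_jS\,\partial_i+\tfrac12\partial_i(g^{ij}\partial_jS)\Bigr)a_l=-\tfrac i2Pa_{l-1},\]
with $a_{-1}=0$, $a_0(0)=f$, and $a_l(0)=0$ for $l\ge1$. The $a_l$ are supported on these rays, and $|\partial_v^\alpha a_l|\le C(1+|t|)^l$. Thus $u=e^{i\lam S}\sum_{l\le N}\lam^{-l}a_l$ lies in $C_c^\infty(\Xr)$, and
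\[\|(i\partial_t-P/2\lam)u\|\le CK^N\lam^{-N-1}.\]
By Duhamel's formula, $\|U(t)fe_\xi-u(t)\|\le C(K/\lam)^{N+1}$. Since $\chi u(t)=0$ and $K\le\lam^{1/3}$, this proves \eqref{E:noreturn}.
\end{proof}

\subsection{Proof of Theorem \ref{MT:sharp}}
The function $r$ is $1$-Lipschitz. So Proposition \ref{P:charts}(a) gives a Whitney partition of unity $\{\chi_i\}$ on $\Xr$, where $\chi_i$ is a bump at a point $z_i$. Write $r_i=r(z_i)$. The balls $B(z_i,\theta r_i)$ have bounded overlap and volume comparable to $r_i^m$.

Let $Y\ge1$. Suppose $f_i$ are bumps at some of the points $z_i$, all with $\lam r_i\ge Y$, and let $\mathcal U$ be the union of the corresponding balls. Theorem \ref{T:geom} gives $\vol\{r\le s\}\le Cs$. So by Proposition \ref{P:local},
\begin{equation}\label{E:sum}
\begin{aligned}
\sum_i|D_\lam(f_i)|&\le C\int_{\mathcal U}\frac{dx}{\sqrt{rR}}+C\lam^{-1/3}\int_{\{r\ge Y/2\lam\}}\frac{dx}{r^{4/3}}\\
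&\le C\int_{\mathcal U}\frac{dx}{\sqrt{rR}}+CY^{-1/3}.
\end{aligned}
\end{equation}
With $Y=1$ and Theorem \ref{T:geom}(b), this shows that the $\chi_i$ with $\lam r_i\ge1$ contribute at most $C$ to $D_\lam(1)$.

The other $\chi_i$ are supported in $\{r\le2/\lam\}$. By Theorem \ref{T:geom}(a), this set is covered by $C\lam^{m-1}$ balls of radius $1/\lam$. By Lemma \ref{L:crude}, each such ball $B$ satisfies
\begin{equation}\label{E:ball}
\int_B\bigl(e(x,\lam)+c_m\lam^m\bigr)\,dx\le C.
\end{equation}
So these $\chi_i$ also contribute at most $C$. \qed

\section{The second term}\label{S:second}

In this section $\sigma$ is fixed, and constants may depend on it. We write
\[\overline D_\lam(f)=m\lam^{-m}\int_0^\lam t^{m-1}D_t(f)\,dt.\]
Theorem \ref{MT:two} says that $\overline D_\lam(1)$, respectively $D_\lam(1)$, tends to $\frac14c_{m-1}\bb$.

\subsection{The billiard flow}\label{SS:billiard}
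In the charts of Proposition \ref{P:charts}(b), fold the geodesics of the extended metric. This continues the geodesic flow of $\Xr$ through $X^{m-1}$, and gives a local flow $\Phi_t$ on covectors which preserves the Liouville measure. Since $X^{m-1}$ is totally geodesic, trajectories from $\Xr$ meet it transversally. A trajectory that ceases to exist in finite time approaches $\{R=0\}$, so $\int dt/R=\infty$ along it. But $\int_Xdx/R<\infty$ by Theorem \ref{T:geom}(b). By Fubini's theorem, almost every trajectory exists for all time.

Near $X^{m-1}$ we now use Fermi coordinates $(x',y)$, with $y=d(\cdot,\Xs)$. The metric is $g_y+dy^2$, with $g_y$ smooth and even in $y$, and $h=y^ka$ with $a$ smooth and positive. We \emph{lift} a function $u$ to $u(x',|w|)$, where $w\in\R^{k+1}$. The metric $\tilde g=g_{|w|}+|dw|^2$ is smooth, and $\tilde a=a(x',|w|)$ is Lipschitz. Up to a constant, lifting identifies the $L^2$ norm and the energy on $X$ with those of $O(k+1)$-invariant functions for $(\tilde g,\tilde a\,d\!\vol_{\tilde g})$. In particular, smooth compactly supported invariant functions are in the domain of $P$, and on them
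\begin{equation}\label{E:lifted}
Pu=-\operatorname{div}_{\tilde g}\nabla u-\langle\nabla\log\tilde a,\nabla u\rangle.
\end{equation}
Billiard trajectories are the projections of the $\tilde g$-geodesics in the totally geodesic slices $\{w\in\R\vartheta\}$, $|\vartheta|=1$.

\subsection{The interior}
We use semiclassical pseudodifferential operators with parameter $1/\lam$ and kernels compactly supported in $\Xr\times\Xr$, see \cite{Zw}. Egorov's theorem for $U(t)$ holds as long as the trajectories involved stay over $\Xr$. This follows by comparison with a closed manifold, using Duhamel's formula.

\begin{lemma}\label{L:prop}
Let $O\subset T^*\Xr\setminus0$ be compact. Suppose that the flow is defined on $O$ for times in $[-|t|-1,|t|+1]$, and that $\Phi_t(O)\cap O=\emptyset$. If $B$ has order zero and is compactly microlocalized in $O$, then $\|BU(t)B\|\to0$ as $\lam\to\infty$.
\end{lemma}
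\begin{proof}
Say that a bounded family $u_\lam\in L^2$ is \emph{carried} by a compact set $Z\subset T^*\Xr\setminus0$ if $\|u_\lam-Au_\lam\|\to0$ whenever $A$ is microlocally the identity near $Z$. We claim that $U(t)u_\lam$ is then carried by $\Phi_t(Z)$, provided the latter is defined and lies over $\Xr$.

By a microlocal partition of unity, subdivision of time, and Egorov's theorem, it suffices to treat one transversal reflection inside one Fermi chart. We may replace $u_\lam$ by $Au_\lam$, with $\WF(A)$ arbitrarily close to $Z$. Let $\varphi\colon[0,\infty)\to[0,\infty)$ be smooth, zero near $0$, and equal to the identity on $[1,\infty)$. The weight
\[\tilde a_\eps=a\bigl(x',\eps\varphi(|w|/\eps)\bigr)\]
is smooth, equals $\tilde a$ for $|w|\ge\eps$, and has gradient bounded independently of $\eps$.

Extend $\tilde g$ and $\tilde a_\eps$ invariantly to $\R^{m+k}$, constant outside a compact set. Let $u^\eps(s)$ be the evolution of the lift of $Au_\lam$ under the analogue of $U(s)$ for this smooth weighted Laplacian. It is invariant, and by Egorov's theorem it is microlocalized on the lifts of $\Phi_s(\WF A)$. So we may cut it off to the chart, with error $O(\lam^{-\infty})$. By \eqref{E:lifted},
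\[\|(i\partial_s-P/2\lam)u^\eps\|\le C\|\lam^{-1}\nabla u^\eps\|_{L^2(|w|\le\eps)}+O(\lam^{-\infty}).\]
Each of the trajectories spends time $O(\eps)$ in $\{|w|\le2\eps\}$. So, by Egorov's theorem again, the time integral of the square of the right side is at most $C\eps+o(1)$. Duhamel's formula gives $\limsup_\lam\|U(t)Au_\lam-u^\eps(t)\|\le C\sqrt\eps$. Letting $\eps\to0$ proves the claim.

Now write $B$ as a finite sum of operators $B_j$, for each of which there is a small $t'$ such that $\Phi_{t+t'}(\WF B_j)$ lies over $\Xr$. Then
\[BU(t)B_j=U(-t')\,\bigl[U(t')BU(-t')\bigr]\,U(t+t')B_j.\]
The operator in brackets is microlocalized in $\Phi_{t'}(O)$, which is disjoint from $\Phi_{t+t'}(O)$. The claim shows that the product tends to zero on every bounded family, hence in norm.
\end{proof}

\begin{proposition}\label{P:bulk}
Let $0\le f\in C_c^\infty(\Xr)$. Then $\overline D_\lam(f)\to0$. If the periodic trajectories have measure zero, then $D_\lam(f)\to0$.
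\end{proposition}
\begin{proof}
By a partition of unity and rescaling, we may assume that $f$ is a bump at a point with $r=1$. Since $\rho$ is even and has integral $1$, there is a rapidly decreasing continuous function $\Theta$ with $\Theta''=\delta_0-\rho$. By \eqref{E:cluster},
\[\int_0^\lam(N_f-N_f*\rho)=(\Theta*dN_f)(\lam)-(\Theta*dN_f)(0)=O(\lam^{m-1}).\]
With \eqref{E:smooth}, this proves the first statement.

For the second, apply Step 2 of the proof of Proposition \ref{P:local} with $K$ fixed but arbitrarily large. That step uses only two admissible functions for each $K$. So it suffices to show that $\tr(f\beta(Q))=o(\lam^{m-1})$ for each $\beta$ with $\hat\beta\in C_c^\infty(\R\setminus0)$.

We use the microlocal form of \eqref{E:cluster}. It follows in the same way from finite propagation speed and the short-time parametrix, see \cite{DG} and \cite[Section 29.1]{Ho85}. If $A$ has order zero, principal symbol $a$, and kernel supported in a fixed compact set, then
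\begin{equation}\label{E:HS}
\limsup_{\lam\to\infty}\lam^{1-m}\|A\gamma(Q)\|_{HS}^2\le C\sup_s\bigl((1+|s|)^{m+1}|\gamma(s)|\bigr)^2\int_{S^*\Xr}|a|^2
\end{equation}
for every rapidly decreasing function $\gamma$.

Almost every unit covector has a complete non-periodic trajectory. Each such covector has a neighborhood $O$ which satisfies the hypothesis of Lemma \ref{L:prop} for all $t\in\supp\hat\beta$. So, given $\eps>0$, we can write $f=A_0+\sum_{j\ge1}A_j$, a finite sum in which $\int_{S^*\Xr}|a_0|^2\le\eps^2$ and each other $A_j$ is microlocalized in the interior of such a set $O$. By \eqref{E:HS} and the Cauchy--Schwarz inequality,
\[|\tr(A_0\beta(Q))|\le(C\eps+o(1))\lam^{m-1},\]
with $C$ depending only on $\beta$ and $f$.

Let $A=A_j$ with $j\ge1$. Choose $A'$ and $B$ microlocalized in $O$, such that $A'$ is microlocally the identity near $\WF A$, and $B$ is so near $\WF A'$. By Lemma \ref{L:prop} and dominated convergence, $\|B\beta(Q)B\|\to0$. Let $\gamma(s)=\rho(\tau s)/\rho(0)$, where we may assume $\rho(0)\neq0$. For small $\tau>0$ the support of $\hat\gamma$ is small. So Egorov's theorem gives $A\gamma(Q)=A\gamma(Q)B$ and $\gamma(Q)A'=B\gamma(Q)A'$, up to $O(\lam^{-\infty})$. Therefore
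\begin{align*}
|\tr(A(\gamma^2\beta)(Q))|&\le\|A\gamma(Q)\|_{HS}\,\|B\beta(Q)B\|\,\|\gamma(Q)A'\|_{HS}+O(\lam^{-\infty})\\
&=o(\lam^{m-1}).
\end{align*}
As $\tau\to0$ we have $\gamma^2\beta\to\beta$ in the Schwartz space. So \eqref{E:HS} gives $\tr(A\beta(Q))=o(\lam^{m-1})$. Finally, let $\eps\to0$.
\end{proof}

\subsection{The boundary layer}
Let $e_k(y)$ be the function $e(\cdot,1)$ of the model space $(\R^m_+,y^kdx'dy)$. That is, $e_k(y)$ is $y^k$ times the diagonal of the kernel of the spectral projection onto $[0,1)$. The model operator is the Laplacian of $\R^{m-1}\times\R^{k+1}$ on $O(k+1)$-invariant functions, and it has no eigenvalues.

\begin{lemma}\label{L:layer}
For $x'\in X^{m-1}$ and $y>0$,
\[\lam^{-m}e\bigl((x',y/\lam),\lam\bigr)\to e_{k(x')}(y).\]
The left side is bounded for $x'$ in a compact set, $y$ bounded and $\lam$ large.
\end{lemma}
\begin{proof}
The bound follows from Lemma \ref{L:crude} and Proposition \ref{P:charts}(c). Dilate a Fermi chart by $\lam$ about $(x',0)$, and normalize the measure. Then $\tilde g$ and $\tilde a$ converge, locally uniformly, to the Euclidean metric and to $1$. The convergence is smooth on $\{y>0\}$.

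Let $\varphi\in C_c^\infty(\{y>0\})$ and $s>0$. The functions $(\lam^{-2}P+s)^{-1}\varphi$ have bounded norm and energy. Any weak local limit of their lifts lies in $H^1(\R^{m+k})$ and solves $(-\operatorname{div}\nabla+s)u=\varphi$. This solution is unique. Hence the Stieltjes transforms of the spectral measures of $\varphi$ converge to that of the model. So the measures converge vaguely, and since the limit has no atoms, the masses of $[0,1)$ converge. By polarization, the rescaled kernels of the spectral projections converge as distributions on $\{y>0\}^2$. By interior elliptic estimates they are locally bounded in $C^1$, so they converge pointwise.
\end{proof}

\subsection{Proof of Theorem \ref{MT:two}}
Fix a smooth function $0\le\psi\le1$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For $Y\ge1$ put
\[b_k(Y)=\int_0^\infty\psi(y/Y)\bigl(e_k(y)-c_m\bigr)\,dy.\]
Choose a small $\eta>0$ such that $X^{m-1}\cap\{R=\eta\}$ has $(m-1)$-volume zero, and then $\tau>0$ much smaller than $\eta$. Write $1=f_{\rm int}+f_{\rm cor}+f_{\rm edge}$ on $\Xr$, where
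\begin{itemize}
\item $f_{\rm int}\in C_c^\infty(\Xr)$ is the sum of the $\chi_i$ with $r_i>\tau$;
\item $f_{\rm cor}$ is the sum of those with $r_i\le\tau$ and $R(z_i)\le\eta$;
\item $f_{\rm edge}$ is the sum of those with $r_i\le\tau$ and $R(z_i)>\eta$.
\end{itemize}

The function $f_{\rm cor}$ is supported in $\{R\le2\eta\}$. Its terms with $\lam r_i\ge Y$ are estimated by \eqref{E:sum}. The others are supported in $\{r\le2Y/\lam,\ R\le2\eta\}$. Balls of radius $1/\lam$ in the fixed space $X$ have volume at least $c\lam^{-m}$. So by Theorem \ref{T:geom}(b) this set is covered by $CY\Omega(3\eta)\lam^{m-1}$ such balls, for large $\lam$. With \eqref{E:ball}, and taking $\Omega$ non-decreasing, we get
\[\limsup_{\lam\to\infty}|D_\lam(f_{\rm cor})|\le CY\Omega(3\eta)+CY^{-1/3}.\]

On the support of $f_{\rm edge}$, the function $r$ is the Fermi coordinate $y$. By Proposition \ref{P:charts}(b), the functions $\chi_i\cdot(1-\psi(\lam y/Y))$ are bumps, with uniform constants. They vanish unless $\lam r_i\ge Y$. So \eqref{E:sum} gives
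\[\bigl|D_\lam\bigl(f_{\rm edge}\cdot(1-\psi(\lam y/Y))\bigr)\bigr|\le C\int_{\{r\le2\tau\}}\frac{dx}{\sqrt{rR}}+CY^{-1/3}.\]
As $y\to0$, the value $f_{\rm edge}(x',y)$ tends to $1$ if $R(x')>\eta$, and to $0$ if $R(x')<\eta$. By Lemma \ref{L:layer} and dominated convergence,
\[D_\lam\bigl(f_{\rm edge}\cdot\psi(\lam y/Y)\bigr)\to\int_{X^{m-1}\cap\{R>\eta\}}b_k(Y)\,d\!\vol_{m-1}.\]

Apply Proposition \ref{P:bulk} to $f_{\rm int}$, let $\tau\to0$, and then let $\eta\to0$. We obtain
\begin{equation}\label{E:final}
\limsup_{\lam\to\infty}\Bigl|\overline D_\lam(1)-\int_{X^{m-1}}b_k(Y)\,d\!\vol_{m-1}\Bigr|\le CY^{-1/3}\qquad\text{for all }Y\ge1.
\end{equation}
If the periodic trajectories have measure zero, the same holds with $D_\lam(1)$ in place of $\overline D_\lam(1)$.

It remains to show that $b_k(Y)\to\frac14(1-k)c_{m-1}$ as $Y\to\infty$. As $b_k(Y)$ depends only on $m$, $k$ and $Y$, we can read this off an example. Let $T$ be a flat $(m-1)$-torus of volume $1$, and consider the submetry $T\times\sphere^{k+1}\to T\times[0,\pi]$ given by the polar angle. Both boundary components have exponent $k$. By \eqref{E:final}, the limits of $\overline D_\lam(1)$ and of $2b_k(Y)$ exist and are equal; call this number $\ell$. Taking Laplace transforms, and using $\Gamma(\frac d2+1)c_d=(4\pi)^{-d/2}$, we find
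\[\sum_ie^{-t\lam_i^2}=\pi(4\pi t)^{-m/2}+\Bigl(\frac{\ell}{c_{m-1}}+o(1)\Bigr)(4\pi t)^{-(m-1)/2}\qquad(t\to0).\]
On the other hand, the zonal eigenvalues of $\sphere^{k+1}$ are $j(j+k)$, $j\ge0$. By the Euler--Maclaurin formula,
\[\sum_{j\ge0}e^{-tj(j+k)}=\pi(4\pi t)^{-1/2}+\frac{1-k}2+o(1).\]
The heat trace of $T$ is $(4\pi t)^{-(m-1)/2}+O(t^\infty)$. Hence $\ell=\frac12(1-k)c_{m-1}$, as required. \qed

\section{Submetries of the sphere and Invariant Theory}\label{S:sphere}

\subsection{Proof of Theorem \ref{MT:hilbert}}
Let $\mathcal A$ be the algebra generated by the homogeneous polynomials whose restrictions to $\sphere^n$ are basic. By \cite{MR}, it is finitely generated, separates the fibers, contains $|x|^2$, and is preserved by the Euclidean Laplacian. As in \cite[Section 5]{LMR}, the dimensions $d_j$ of its spaces of harmonic elements of degree $j$ then satisfy
\[\sum_jd_jz^j=(1-z^2)H(z).\]
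These harmonic elements are eigenfunctions of $P$, with eigenvalue $j(j+n-1)$. By the Stone--Weierstrass theorem they span a dense subspace of $L^2(X,\mu)$. So they account for the whole basic spectrum.

We have $d!\,c_d=2/\vol(\sphere^d)$. Taking the Laplace transform in Theorem \ref{MT:two}(a) therefore gives
\[\sum_ie^{-s\lam_i}=\frac{2\vol(X)}{\vol(\sphere^m)}s^{-m}+\frac{\bb}{2\vol(\sphere^{m-1})}s^{1-m}+o(s^{1-m})\qquad(s\to0).\]
Since $\sqrt{j(j+n-1)}=j+\frac{n-1}2+O(\frac1{j+1})$, the left side equals
\[e^{-s(n-1)/2}(1-e^{-2s})H(e^{-s})+o(s^{1-m}).\]
Put $\gamma_0=\vol(X)/\vol(\sphere^m)$. Then
\[H(e^{-s})=\gamma_0s^{-m-1}+\Bigl(\frac{n+1}2\gamma_0+\frac{\bb}{4\vol(\sphere^{m-1})}\Bigr)s^{-m}+o(s^{-m}).\]
With $z=e^{-s}$, we have $s^{-m-1}=(1-z)^{-m-1}-\frac{m+1}2(1-z)^{-m}+\cdots$, and the formula for $\gamma_1$ follows. Finally, $H$ is a rational function with rational coefficients, so $\gamma_0$ and $\gamma_1$ are rational. \qed

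\subsection{Examples}

\begin{example}\label{EX:sharp}
For every manifold submetry of $\sphere^n$, the function $N$ is constant between consecutive numbers $\sqrt{j(j+n-1)}$, whose spacing tends to $1$. On such an interval, $c_m\vol(X)\lam^m$ increases by an amount comparable to $\lam^{m-1}$. So the remainder in Theorem \ref{MT:sharp} is not $o(\lam^{m-1})$, and the conclusion of Theorem \ref{MT:two}(b) fails.
\end{example}

\begin{example}
Let $G\subset O(n+1)$ be finite, and suppose it contains $q$ reflections. Then $m=n$, $k=0$, and $\bb=2q\vol(\sphere^{n-1})/|G|$. Theorem \ref{MT:hilbert} gives $\gamma_1=q/(2|G|)$, the classical consequence of Molien's formula.
\end{example}

\begin{example}
For the standard action of $O(n)$ on $\sphere^n$, we have $X=[0,\pi]$, $k=n-1$ and $\bb=2(2-n)$. Thus $\gamma_0=\frac12$ and $\gamma_1=\frac{n-1}4+\frac{2-n}4=\frac14$. This agrees with $H(z)=(1-z)^{-1}(1-z^2)^{-1}$.
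\end{example}

\end{document}
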